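# Stable tuples of extreme weight vectors and the separation index of root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separation index of an irreducible root system is the least number of Weyl chambers such that every nonzero linear function is strictly positive on one of them. Popov introduced it in his study of invariants in tensor products and posed the problem of computing it. We solve this problem for three of the four infinite series: the index is $n(n+1)$ in type $A_n$, and $2n$ in types $B_n$ and $C_n$. In type $D_n$ we show that it is $2n+3$ or $2n+4$, and we determine it for $n=4,5$. The earlier upper bounds grow at least exponentially with the rank. We also bound the index for the exceptional types; in type $E_8$ it is at most $20$.

**Contents**

1. Introduction
2. Setting and statement of the main results
3. The Hilbert–Mumford criterion and a lower bound
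4. Separating systems in types $A$, $B$ and $C$
5. Separating systems in type $D$
6. Subsystems and the exceptional types

## 1. Introduction

A recurring question in the representation theory of a simple complex algebraic group $G$ is how many invariants a tensor product $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_d}$ of irreducible modules contains. By the Borel–Weil theorem, this is a question about the diagonal action of $G$ on a product of flag varieties.

Popov [P] studied the tuples of nonzero dominant weights for which the space of invariants stays at most one-dimensional when each $\lambda_i$ is replaced by an arbitrary multiple. He related them to open $G$-orbits in multiple flag varieties. He also bounded their length in terms of a combinatorial invariant of the root system $R$ of $G$, the *separation index* $\operatorname{sep}(R)$.

This invariant has a direct meaning in geometric invariant theory. Fix Weyl group elements $w_1,\dots,w_s$, and form the tuple of extreme weight vectors of weights $w_1\lambda_1,\dots,w_s\lambda_s$. Its stability under a maximal torus depends, in general, on the $\lambda_i$. The separation index is the least $s$ for which the $w_i$ can be chosen so that the tuple is stable for all nonzero dominant $\lambda_1,\dots,\lambda_s$.

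Popov showed that
$$\operatorname{rk}R+1\le \operatorname{sep}(R)\le |W|,$$
where $W$ is the Weyl group. He found the values $2,6,4,3$ for $A_1,A_2,B_2,G_2$, and asked for the value for every irreducible root system. The best upper bounds known to us are those of Zhgoon and Mironov [ZM], which grow at least exponentially along each classical series. Thus even the order of growth of the index was undetermined.

We show that for the classical types the index is governed by the roots: counting the roots that one chamber can account for gives a lower bound which is exact in types $A$, $B$, $C$, and exact to within one in type $D$.

For the upper bounds we read a linear function as a walk and rearrange its steps, starting from an extreme position. This device goes back to the cycle lemma of Dvoretzky and Motzkin [DM] and to the fluctuation theory of Sparre Andersen [SA] and Spitzer [S]. The difficulty here is that the inequalities must be strict for every nonzero walk, including walks which return to their extreme value many times.

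Our solution of Popov's problem is not complete. We do not decide between the two possible values in type $D_n$ for $n\ge6$, and for $F_4,E_6,E_7,E_8$ we obtain only bounds.

## 2. Setting and statement of the main results

Let $R$ be a reduced irreducible root system spanning a Euclidean space $E$. We identify $E$ with its dual. Weyl chambers are taken to be closed, and $C$ denotes the dominant one, generated by the fundamental weights $\varpi_1,\dots,\varpi_r$.

We say that a chamber $wC$ *covers* a vector $x\in E$ if $(x,y)>0$ for all $y\in wC\setminus\{0\}$. Equivalently, $(x,w\varpi_i)>0$ for all $i$. A set of chambers is a *separating system* if every nonzero $x\in E$ is covered by one of its members. The number $\operatorname{sep}(R)$ is the least cardinality of a separating system.

The vectors not covered by a given set of chambers form a finite union of rational polyhedral cones. Hence it makes no difference whether $x$ is taken real or rational. The index depends only on $W$, so it is the same for $B_n$ and $C_n$.

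Our first result, proved in Theorems 4.1 and 4.2, gives exact values.

**Theorem I.** *For $n\ge1$ we have $\operatorname{sep}(A_n)=n(n+1)$. For $n\ge2$ we have $\operatorname{sep}(B_n)=\operatorname{sep}(C_n)=2n$.*

The even orthogonal groups require a more delicate construction, given in Theorem 5.1.

**Theorem II.** *For $n\ge4$ we have*
$$2n+3\le\operatorname{sep}(D_n)\le 2n+4 .$$
*The upper value is attained for $n=4$ and $n=5$. For every $n\ge4$, it is the least cardinality of a separating system stable under $x\mapsto-x$.*

The exceptional types are treated in Section 6 by reduction to the classical ones.

**Theorem III.** *We have*
$$5\le \operatorname{sep}(F_4)\le 8,\qquad 11\le \operatorname{sep}(E_6)\le 42,$$
$$8\le \operatorname{sep}(E_7)\le 56,\qquad 9\le \operatorname{sep}(E_8)\le 20 .$$

Together with $\operatorname{sep}(G_2)=3$, these theorems allow us to replace the order of the Weyl group in Popov's bound by the number of roots.

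**Corollary.** *Every irreducible root system satisfies $\operatorname{sep}(R)\le|R|$, with equality if and only if $R$ is of type $A$.*

## 3. The Hilbert–Mumford criterion and a lower bound

We first justify the interpretation given in the introduction. Let $G$ be simply connected with root system $R$, and let $T$ be a maximal torus. For a dominant weight $\lambda$, let $v_{w\lambda}\in V_\lambda$ be a nonzero vector of weight $w\lambda$.

A vector in a $T$-module is *stable* if its orbit is closed and its stabilizer is finite. By the Hilbert–Mumford criterion [MFK], this holds exactly when $0$ is an interior point of the convex hull of its weights.

**Lemma 3.1.** *For $w_1,\dots,w_s\in W$ the following are equivalent:*

(i) *the chambers $w_1C,\dots,w_sC$ form a separating system;*

(ii) *the vector $(v_{w_1\lambda_1},\dots,v_{w_s\lambda_s})\in V_{\lambda_1}\oplus\dots\oplus V_{\lambda_s}$ is $T$-stable for all nonzero dominant weights $\lambda_1,\dots,\lambda_s$.*

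*Proof.* Stability means that every nonzero $x\in E$ is positive on some $w_i\lambda_i$. Thus (i) implies (ii). Conversely, suppose that $x\ne0$ is covered by no $w_iC$. For each $i$ choose a fundamental weight $\lambda_i$ with $(x,w_i\lambda_i)\le0$. The corresponding vector is not stable. ∎

A root is said to have *full support* if all simple roots occur in it.

**Lemma 3.2.** *Let $O\subset R$ be a $W$-orbit, and let $f$ be the number of positive roots in $O$ with full support. Then $\operatorname{sep}(R)\ge |O|/f$.*

*Proof.* The chamber $C$ covers $x$ if and only if all coefficients of $x$ with respect to the simple roots are positive. So $C$ covers exactly $f$ elements of $O$. By $W$-invariance, so does every other chamber. ∎

In the usual coordinates the classical cases are as follows.

| $R$ | $O$ | size of $O$ | positive roots in $O$ with full support | lower bound |
|---|---|---|---|---|
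| $A_n$ | all roots | $n(n+1)$ | $e_1-e_{n+1}$ | $n(n+1)$ |
| $B_n$ | short roots | $2n$ | $e_1$ | $2n$ |
| $D_n$ | all roots | $2n(n-1)$ | $e_1+e_j$ for $2\le j\le n-1$ | $2n+2+\frac{4}{n-2}$ |

The last line gives $\operatorname{sep}(D_n)\ge2n+3$ for all $n\ge4$. It also gives $\operatorname{sep}(D_4)\ge12$ and $\operatorname{sep}(D_5)\ge14$.

## 4. Separating systems in types $A$, $B$ and $C$

### 4.1. Type $A$

Put $N=n+1$, and let $E\subset\mathbb R^N$ be the hyperplane where the coordinates sum to zero. Chambers correspond to orderings $(i_1,\dots,i_N)$ of the indices. Such a chamber covers $x$ if and only if
$$x_{i_1}+\dots+x_{i_k}>0\qquad\text{for }1\le k\le N-1 .$$

We regard indices as elements of $\mathbb Z/N$. For $i\ne j$, let $C_{ij}$ be the chamber obtained from the ordering $(i,i+1,\dots,i+N-1)$ by moving $j$ to the last place.

**Theorem 4.1.** *The chambers $C_{ij}$ form a separating system. Hence $\operatorname{sep}(A_n)=n(n+1)$.*

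*Proof.* Let $x\in E$ be nonzero. Define $S:\mathbb Z\to\mathbb R$ by $S_0=0$ and $S_k-S_{k-1}=x_k$. This sequence is $N$-periodic and not constant. Hence there is an index $a$ such that $S_a$ is its minimum and $S_{a+1}>S_a$.

Let $b$ be the least integer greater than $a$ with $S_b=S_a$. Then $a+2\le b\le a+N$ and $x_b<0$. Put $i=a+1$ and $j=b$; these are distinct modulo $N$.

The proper partial sums of $x$ in the ordering $C_{ij}$ are
$$S_k-S_a\quad(a<k<b),\qquad\qquad S_k-S_a-x_b\quad(b<k\le a+N).$$
The former are positive by the choice of $b$. The latter are at least $-x_b>0$. So $C_{ij}$ covers $x$.

There are $N(N-1)$ chambers $C_{ij}$, which is the lower bound from Lemma 3.2. ∎

**Remark.** The $N$ cyclic shifts of the standard ordering suffice if the partial sums are only required to be nonnegative: one starts just after a minimum of $S$. This is the cycle lemma, and we shall use it in Section 6. Postponing the step which first returns to the minimum is what makes the inequalities strict.

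### 4.2. Types $B$ and $C$

Here $E=\mathbb R^n$. Chambers correspond to sequences $(a_1,\dots,a_n)$ of vectors $\pm e_i$ in which each index occurs once. Such a chamber covers $x$ if and only if $(x,a_1+\dots+a_k)>0$ for $1\le k\le n$. For $1\le i\le n$ put
$$C_i=(e_i,e_{i+1},\dots,e_n,-e_{i-1},-e_{i-2},\dots,-e_1).$$

**Theorem 4.2.** *The chambers $\pm C_1,\dots,\pm C_n$ form a separating system. Hence $\operatorname{sep}(B_n)=\operatorname{sep}(C_n)=2n$.*

*Proof.* Let $x\ne0$, and put $S_k=x_1+\dots+x_k$ for $0\le k\le n$. This sequence is not constant, so $S_n$ is not both its minimum and its maximum. Replacing $x$ by $-x$ if necessary, we may assume that $S_n$ is not the minimum.

Let $a<n$ be the last index at which the minimum is attained. The partial sums of $x$ along $C_{a+1}$ are
$$S_k-S_a\quad(a<k\le n),\qquad\qquad (S_n-S_a)+(S_k-S_a)\quad(0\le k<a).$$
All of them are positive, so $C_{a+1}$ covers $x$. The lower bound is Lemma 3.2. ∎

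## 5. Separating systems in type $D$

Let $n\ge4$ and $E=\mathbb R^n$. A chamber is described by a symbol $(a_1,\dots,a_{n-1};z)$. Here $z$ is an index, and the $a_k$ are vectors $\pm e_i$ in which every index other than $z$ occurs once.

The edges of this chamber are spanned by $a_1+\dots+a_k$ for $k\le n-2$, and by $a_1+\dots+a_{n-1}\pm e_z$. So it covers $x$ if and only if the partial sums $s_k=(x,a_1+\dots+a_k)$ satisfy
$$s_k>0\quad(1\le k\le n-2),\qquad s_{n-1}>|x_z| .\tag{1}$$

### 5.1. The chambers

Put $m=n-1$, and define
$$
\begin{aligned}
P_i&=(e_i,\dots,e_m,-e_{i-1},\dots,-e_1;\,n), && 1\le i\le m-1,\\
Q_1&=(e_m,\ e_n,-e_{m-1},\dots,-e_2;\,1),\\
Q_2&=(e_m,-e_n,-e_{m-1},\dots,-e_3,-e_1;\,2),\\
H_\sigma^\varepsilon&=(\sigma e_n,\ \varepsilon e_1,-\varepsilon e_2,\dots,-\varepsilon e_{m-1};\,m), && \sigma,\varepsilon\in\{+,-\}.
\end{aligned}
$$
For $m=3$, the string $-e_{m-1},\dots,-e_3$ in $Q_2$ is empty.

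Let $\mathcal S$ consist of the chambers $\pm P_i$, $\pm Q_1$, $\pm Q_2$ and $H_\sigma^\varepsilon$. It is stable under $x\mapsto -x$, and it has $2(m-1)+4+4=2n+4$ members.

**Theorem 5.1.** *The set $\mathcal S$ is a separating system.*

For the proof, fix $x\ne0$. By the symmetry of $\mathcal S$ we may assume that $x_m\ge0$. Put $M=|x_n|$ and
$$T_k=(x_1+\dots+x_k)-(x_{k+1}+\dots+x_m),\qquad 0\le k\le m .$$
Then
$$T_0=-T_m,\qquad 2x_k=T_k-T_{k-1},\qquad T_{m-1}\le T_m .$$

### 5.2. The vectors missed by the chambers $\pm P_i$

**Lemma 5.2.** *If no chamber $\pm P_i$ covers $x$, then one of the following holds:*

(I) *$M>0$, and $|T_k|\le M$ for all $k$;*

(II) *$T_{m-1}<-M\le T_m$, and $T_{m-1}\le T_k\le\max(M,T_m)$ for all $k$.*

*Proof.* Let $a$ be the last index at which $T$ attains its minimum, and suppose that $a\le m-2$. The partial sums of $x$ along $P_{a+1}$ are
$$\tfrac12(T_k-T_a)\quad(a<k\le m),\qquad\tfrac12(T_m-T_a)+\tfrac12(T_k-T_a)\quad(0\le k<a).$$
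They are positive, and the final one equals $-T_a$. Since $P_{a+1}$ does not cover $x$, condition (1) forces $T_a\ge-M$.

If instead $a\ge m-1$, then the minimum is $T_{m-1}$. In either case we have a lower bound for $T$, and the same argument applied to the maximum and the chambers $-P_i$ gives an upper bound:
$$\min(-M,T_{m-1})\le T_k\le\max(M,T_m)\qquad\text{for all }k. \tag{2}$$

Suppose that $T_{m-1}\ge-M$. Then $T_k\ge-M$ for all $k$. In particular $T_m=-T_0\le M$, so (2) gives $|T_k|\le M$ for all $k$. Since $x\ne0$, we have $M>0$. This is (I).

Suppose that $T_{m-1}<-M$. If $T_m<-M$, then $T_0=-T_m$ exceeds both $M$ and $T_m$, contrary to (2). So (II) holds. ∎

### 5.3. The remaining chambers

From now on we assume (I) or (II).

**Lemma 5.3.** *Suppose that $M>0$, and let $\sigma$ be the sign of $x_n$. Put*
$$h_k=T_1+\tfrac12(T_m-T_k),\qquad 1\le k\le m .$$

(i) *If $M+h_k>0$ for $1\le k\le m$, then $H^+_\sigma$ covers $x$.*

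(ii) *If $M-h_k>0$ for $1\le k\le m-1$, and $M-T_1-2x_m>0$, then $H^-_\sigma$ covers $x$.*

*Proof.* We have $h_k=x_1-x_2-\dots-x_k$. So the partial sums along $H^\varepsilon_\sigma$ are $M$, followed by $M+\varepsilon h_k$ for $1\le k\le m-1$. Since $h_{m-1}=T_1+x_m$, the last condition in (1) reads $M+\varepsilon(T_1+x_m)>x_m$. For $\varepsilon=+$ this is $M+h_m>0$. For $\varepsilon=-$ it is $M-T_1-2x_m>0$. ∎

**Lemma 5.4.** *Suppose that $x_m>0$.*

(i) *If $x_n\ge0$, then $Q_1$ covers $x$, unless*
$$\text{(II) holds},\qquad T_m=-M,\qquad T_1=T_{m-1}. \tag{a}$$

(ii) *If $x_n\le0$, then $Q_2$ covers $x$, unless*
$$T_1\ge M-T_{m-1}+T_2. \tag{b}$$

*Moreover, (a) implies $x_2\ge0$, and (b) implies $x_2<0$.*

*Proof.* For $0\le k\le m-1$ put
$$q_k=M+x_m-(x_{k+1}+\dots+x_{m-1})=M+x_m+\tfrac12(T_k-T_{m-1}).$$
In case (I) we have $\frac12(T_k-T_{m-1})\ge-M$, and in case (II) we have $T_k\ge T_{m-1}$. Thus $q_k\ge x_m>0$ in both cases. Note also that $q_0=M-T_{m-1}$.

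(i) The partial sums along $Q_1$ are $x_m,q_{m-1},\dots,q_1$. It remains to check that $q_1>|x_1|$. We have
$$q_1-x_1=q_0>0,\qquad q_1+x_1=M+2x_m+T_1 .$$
In case (I) the second quantity is positive, because $T_1\ge-M$. In case (II) it equals $(M+T_m)+(T_1-T_{m-1})$. Both summands are nonnegative, and both vanish only under (a).

(ii) The partial sums along $Q_2$ are $x_m,q_{m-1},\dots,q_2$, followed by $q_2-x_1$. It remains to check that $q_2-x_1>|x_2|$. We have
$$q_2-x_1-x_2=q_0>0,\qquad q_2-x_1+x_2=q_0+2x_2=M-T_{m-1}+T_2-T_1 .$$
The second quantity is positive unless (b) holds.

Finally, under (a) the number $T_1$ is the minimum of $T$, so $x_2\ge0$. Under (b) we have $2x_2\le-q_0<0$. ∎

### 5.4. Proof of Theorem 5.1

We distinguish four cases.

*Case $x_m=0$.* Then $T_{m-1}=T_m$, which excludes (II). So (I) holds, and $|h_k-T_1|\le M$ for all $k$.

If $T_1>0$, then $M+h_k\ge T_1>0$, and Lemma 5.3(i) applies. If $T_1<0$, then $M-h_k\ge-T_1>0$ and $M-T_1>0$, and Lemma 5.3(ii) applies.

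Now let $T_1=0$. If $T_m\ge0$, then $h_k\ge-M/2$ and part (i) applies. If $T_m\le0$, then $h_k\le M/2$ and part (ii) applies.

*Case $x_m>0$, $x_n=0$.* Both parts of Lemma 5.4 apply. Conditions (a) and (b) are incompatible, so $Q_1$ or $Q_2$ covers $x$.

*Case $x_m>0$, $x_n>0$.* By Lemma 5.4(i) we may assume (a). Then $T_k\ge T_1$ for all $k$, and $T_1<T_m<0$. Hence
$$h_k\le\tfrac12(T_1+T_m)<0 .$$
Furthermore,
$$M-T_1-2x_m=M-T_{m-1}-(T_m-T_{m-1})=2M>0 .$$
By Lemma 5.3(ii), the chamber $H^-_+$ covers $x$.

*Case $x_m>0$, $x_n<0$.* By Lemma 5.4(ii) we may assume (b).

In case (I) we have $T_2\ge-M$, so (b) gives $T_1\ge-T_{m-1}>-T_m$. Therefore
$$M+h_k>M-\tfrac12(T_m+T_k)\ge0 .$$

In case (II) we have $T_2\ge T_{m-1}$, so (b) gives $T_1\ge M$. Also $T_m-T_k\ge-2M$, since either $T_k\le T_m$, or $T_k\le M$ and $T_m\ge-M$. Therefore $M+h_k\ge M>0$.

In both cases Lemma 5.3(i) shows that $H^+_-$ covers $x$. ∎

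*Proof of Theorem II.* The upper bound is Theorem 5.1, and the lower bounds were obtained in Section 3. No chamber equals its negative, so a separating system stable under $x\mapsto-x$ has even cardinality. It therefore has at least $2n+4$ members, and $\mathcal S$ attains this number. ∎

**Example.** For $n=4$, the system $\mathcal S$ consists of the following six chambers and their negatives. Each of the $24$ roots is covered exactly once.

| chamber | roots covered |
|---|---|
| $(e_1,e_2,e_3;4)$ | $e_1+e_2,\ e_1+e_3$ |
| $(e_2,e_3,-e_1;4)$ | $e_2+e_3,\ e_2-e_1$ |
| $(e_3,e_4,-e_2;1)$ | $e_3+e_4,\ e_3-e_2$ |
| $(e_3,-e_4,-e_1;2)$ | $e_3-e_4,\ e_3-e_1$ |
| $(e_4,e_1,-e_2;3)$ | $e_4+e_1,\ e_4-e_2$ |
| $(-e_4,e_1,-e_2;3)$ | $-e_4+e_1,\ -e_4-e_2$ |

## 6. Subsystems and the exceptional types

**Lemma 6.1.** *If $R'\subset R$ is an irreducible subsystem of the same rank, then $\operatorname{sep}(R)\le\operatorname{sep}(R')$.*

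*Proof.* Every chamber of $R'$ contains a chamber of $R$. The smaller chamber covers every vector covered by the larger one. ∎

Since $E_6$ has no proper subsystem of this kind, we need a second construction.

**Lemma 6.2.** *Let $\varpi$ be a fundamental weight such that the roots orthogonal to $\varpi$ form a system of type $A_k$. Then there are $k+1$ chambers which together cover every $x$ with $(x,\varpi)>0$.*

*Proof.* Let a bar denote orthogonal projection to $\varpi^\perp$, and write $\varpi_i=c_i\varpi+\bar\varpi_i$. Since $R$ is irreducible, all $c_i$ are positive. The nonzero vectors $\bar\varpi_i$ are the fundamental weights of the subsystem $A_k$.

Let $w_0,\dots,w_k$ be the cyclic shifts in the Weyl group of this subsystem. They fix $\varpi$. By the cycle lemma recalled in Section 4.1, for every $x$ there is an index $j$ with $(\bar x,w_j\bar\varpi_i)\ge0$ for all $i$. If $(x,\varpi)>0$, it follows that
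$$(x,w_j\varpi_i)=c_i(x,\varpi)+(\bar x,w_j\bar\varpi_i)>0\qquad\text{for all } i .$$
Thus $w_jC$ covers $x$. ∎

*Proof of Theorem III.* Apply Lemma 6.1 to the inclusions $B_4\subset F_4$, $A_7\subset E_7$ and $D_8\subset E_8$. Theorems I and II then give the upper bounds $8$, $56$ and $20$. The lower bounds in these three cases are Popov's bound $\operatorname{rk}R+1$.

In $E_6$, the highest root $\theta$ is a fundamental weight, and the roots orthogonal to it form a system of type $A_5$. All roots are conjugate to $\theta$. So by Lemma 6.2, the open half-space defined by any root is covered by six chambers.

The six simple roots span $E$, and together with $-\theta$ they satisfy a linear relation with positive coefficients. Hence every nonzero $x$ is positive on one of these seven roots. This gives $\operatorname{sep}(E_6)\le42$.

For the lower bound, recall that the support of a root is connected. So a positive root of $E_6$ has full support exactly when it involves all three end nodes of the Dynkin diagram.

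Removing one end node leaves $D_5$, $D_5$ or $A_5$. Removing two leaves $D_4$, $A_4$ or $A_4$, and removing all three leaves $A_3$. By inclusion–exclusion, the number of positive roots with full support is
$$36-(20+20+15)+(12+10+10)-6=7 .$$
Lemma 3.2 gives $\operatorname{sep}(E_6)\ge72/7>10$. ∎

The Corollary follows by comparing Theorems I–III with the number of roots in each type.
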